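\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\link}{\mathit{link}}
\newcommand{\hops}{\mathit{hops}}
\newcommand{\low}{\mathit{low}}
\newcommand{\high}{\mathit{high}}

\title{A Linear-Time Algorithm for Computing $k$-Sink\\ on Dynamic Path Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an optimal $k$-sink of a dynamic path network with $n$ vertices and general edge capacities can be found in $O(n)$ time. The algorithm is deterministic, the hidden constant does not depend on $k$, and the bound is optimal for every $k<n$. The best previous bounds, due to Bhattacharya et al.~\cite{bhattacharya2017}, were $O(\min\{n\log n+k^2\log^4 n,\ n\log^3 n\})$ for general capacities and $O(\min\{n+k^2\log^2 n,\ n\log n\})$ for uniform capacities.
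\end{abstract}

\noindent{\bf Keywords:} Facility location, $k$-sink, dynamic path network, parametric search, total monotonicity

\section{Introduction}\label{sec:intro}
Dynamic networks, introduced by Ford and Fulkerson~\cite{ford1958}, are a standard model of evacuation under congestion. Each vertex holds some evacuees. Each edge has a transit time, and a capacity that limits the rate at which it can be entered. The $k$-sink problem asks where to put $k$ shelters, called sinks, so that the last evacuee arrives as early as possible. It contains the $k$-center problem, and so exact algorithms have been sought mainly for paths, cycles~\cite{benkoczi2021} and trees~\cite{chen2016,mamada2006}.

For a path with $n$ vertices, Higashikawa et al.~\cite{higashikawa2015} gave an $O(kn)$ time algorithm for uniform edge capacities. For general capacities, Arumugam et al.~\cite{arumugam2016} obtained $O(n\log n)$ time for $k=1$ and $O(kn\log^2 n)$ time for larger $k$. Bhattacharya et al.~\cite{bhattacharya2017} then achieved $O(n\log n+k^2\log^4 n)$ and $O(n\log^3 n)$ time for general capacities, and $O(n+k^2\log^2 n)$ and $O(n\log n)$ time for uniform capacities. To our knowledge these four bounds have not been improved since. In all this work on paths, as in ours, the evacuees of one vertex use the same sink. The variant in which they may split is treated in~\cite{benkoczi2021}.

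We give a single algorithm that runs in $O(n)$ time for general edge capacities and every $k$ (Theorem~\ref{thm:main}), and we show that $\Omega(n)$ time is necessary (Proposition~\ref{prop:lower}). For unrestricted $k$ the upper bound is new even when the capacities are uniform.

We build on several earlier ideas. From~\cite{bhattacharya2017} we take a balanced tree whose nodes carry a weight envelope and a capacity envelope, and the formulation as a search in a sorted matrix~\cite{frederickson1983} of 1-sink evacuation times. We store the envelopes implicitly, in the spirit of Overmars and van Leeuwen~\cite{overmars1981}. The plan of resolving short subpaths first, so that later feasibility tests can jump over them, is due to Frederickson~\cite{frederickson1991}; see also Frederickson and Zhou~\cite{frederickson2017}, and Fournier and Vigneron~\cite{fournier2008} for its use with other interval costs. That method may inspect $\Theta(n)$ matrix entries, so it gives linear time when an entry costs constant time. We know of no way to compute a single 1-sink that fast after linear preprocessing. We show instead that a \emph{monotone sequence} of entries can be computed cheaply as a batch, and we design a search in which the bulk of the entries are requested in such batches.

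The rest of the paper proceeds as follows. Sec.~\ref{sec:prelim} fixes the model and lists the tools we use, and Sec.~\ref{sec:overview} outlines the algorithm. Sec.~\ref{sec:data} builds the data structure in linear time. Sec.~\ref{sec:tasks} describes the two subroutines, batch evaluation and feasibility testing, and Sec.~\ref{sec:optimization} combines them. Sec.~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}
The path $P$ has vertices $v_1,\dots,v_n$ from left to right. Vertex $v_i$ has weight $w_i>0$, and edge $e_i=(v_i,v_{i+1})$ has length $l_i\ge0$ and capacity $c_i>0$. Traveling a unit distance takes time $\tau>0$. We write $[a,b]$ for the index set $\{a,\dots,b\}$ and also for the subpath from $v_a$ to $v_b$. Let
\[
x_i=\tau(l_1+\dots+l_{i-1}),\qquad W_i=w_1+\dots+w_i,\qquad r(h,p)=\max_{h\le i<p}1/c_i ,
\]
with $W_0=0$ and $r(h,h)=0$. Thus $r(h,p)=\max\{r(h,i),r(i,p)\}$ for $h\le i\le p$. The \emph{L-cost} and the \emph{R-cost} of $v_h$ are
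\begin{align*}
\theta_L(h;a,p)&=x_p-x_h+(W_h-W_{a-1})\,r(h,p) &&(a\le h<p),\\
\theta_R(h;p,b)&=x_h-x_p+(W_b-W_{h-1})\,r(p,h) &&(p<h\le b).
\end{align*}
Let $\Theta_L(a,p)$ and $\Theta_R(p,b)$ be their maxima over $h$, an empty maximum being $0$. A sink has unlimited capacity and may lie on a vertex or inside an edge. We use the known formula for the evacuation time of a continuous flow.

\begin{lemma}[\cite{arumugam2016}; {\cite[Lemma 1]{bhattacharya2017}}]\label{lem:formula}
The time to evacuate $[a,b]$ to a sink at $v_p$, where $a\le p\le b$, is $\max\{\Theta_L(a,p),\Theta_R(p,b)\}$. For a sink inside $e_p$, where $a\le p<b$, at transit time $y\in(0,\tau l_p)$ from $v_p$, it is
\[
\max\{\Theta_L(a,p+1)-\tau l_p+y,\ \Theta_R(p,b)-y\}.
\]
\end{lemma}

Let $\OPT(a,b)$ be the least such time over all sinks on $[a,b]$, so that $\OPT(a,a)=0$. The \emph{$k$-sink problem} is to partition $[1,n]$ into at most $k$ intervals, with a sink on each, minimizing the largest value of $\OPT$ on a part. We denote this minimum by $t^*$.

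The function $\Theta_L(a,p)$ is nonincreasing in $a$ and nondecreasing in $p$, and $\Theta_R(p,b)$ is nonincreasing in $p$ and nondecreasing in $b$. Comparing the maxima term by term also gives
\begin{equation}\label{eq:step}
\Theta_L(a,p)\le\Theta_L(a,p+1)-\tau l_p,\qquad
\Theta_R(p+1,b)\le\Theta_R(p,b)-\tau l_p\qquad(a\le p<b).
\end{equation}
For $a<b$, the inequality $\Theta_L(a,p)\le\Theta_R(p,b)$ holds for $p\le a$ and fails for $p\ge b$. Let $\pi(a,b)\in[a,b-1]$ be the largest $p$ for which it holds. By the monotonicity just noted, it holds exactly for $p\le\pi(a,b)$, and $\pi$ is nondecreasing in both arguments.

\begin{lemma}\label{lem:opt}
Let $a<b$, $p=\pi(a,b)$, $A_L=\Theta_L(a,p+1)$ and $A_R=\Theta_R(p,b)$.
\begin{enumerate}
\item[(a)] $\OPT(a,b)=\min\{A_L,\ A_R,\ (A_L+A_R-\tau l_p)/2\}$, and an optimal sink can be found from $p,A_L,A_R$ in constant time.
\item[(b)] $\OPT(a,b-1)\le\OPT(a,b)$ and $\OPT(a+1,b)\le\OPT(a,b)$.
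\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:step}, as the sink moves right, the first argument of the maximum in Lemma~\ref{lem:formula} never decreases and the second never increases.

(a) The time is $A_R$ at $v_p$, attained by the second argument, and $A_L$ at $v_{p+1}$, attained by the first. So no sink left of $v_p$ or right of $v_{p+1}$ is better than both. Inside $e_p$ the time is at least the average $(A_L+A_R-\tau l_p)/2$ of the two arguments, with equality at $y=(A_R-A_L+\tau l_p)/2$. If this $y$ is not in $(0,\tau l_p)$, then the average is at least $\min\{A_L,A_R\}$, and the formula still holds.

(b) Take an optimal sink for $[a,b]$, and move it to $v_{b-1}$ if it lies to the right of $v_{b-1}$. Evacuating $[a,b-1]$ to this sink takes at most $\OPT(a,b)$ time. The other inequality is symmetric.
\end{proof}

We may assume that $n\ge2$ is a power of two. Indeed, $t^*\le\Theta_L(1,n)$, while a part containing $e_i$ needs time at least $\tau l_i/2$. So we may append at most $n$ vertices by edges of transit time greater than $2\Theta_L(1,n)$, and increase $k$ by their number. In an optimal solution each new vertex forms a part by itself. We also put $\OPT(a,n+1)=\infty$.

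As in the earlier work, an arithmetic operation or comparison takes unit time. We use three standard results.
\begin{itemize}
\item The median of $m$ numbers can be found in $O(m)$ time~\cite{blum1973}.
\item After $O(n)$ preprocessing of an array of length $n$, the maximum of any range can be found in $O(1)$ time~\cite{bender2000}. Hence $x_i$, $W_i$ and $r(h,p)$ are available in $O(1)$ time.
\item A matrix $M$ is \emph{totally monotone} if $M[q,i]<M[q,i']$ implies $M[q',i]<M[q',i']$ whenever $q<q'$ and $i<i'$. The SMAWK algorithm~\cite{aggarwal1987} finds all row maxima of such an $m\times m'$ matrix with $O(m+m')$ operations and entry evaluations.
\end{itemize}

\section{Overall strategy}\label{sec:overview}
\subsection{Greedy partitions}
Call $t\ge0$ \emph{feasible} if $t\ge t^*$. For $a\le n$, let
\[
\nxt_t(a)=\min\{b>a \mid \OPT(a,b)>t\}\le n+1 .
\]
The \emph{greedy partition} for $t$ has parts starting at $1,\nxt_t(1),\nxt_t(\nxt_t(1)),\dots$, until $n+1$ is reached. By Lemma~\ref{lem:opt}(b), $\nxt_t$ is nondecreasing, so no partition into parts of cost at most $t$ has fewer parts. Hence $t$ is feasible if and only if its greedy partition has at most $k$ parts.

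We maintain bounds $t^-<t^*\le t^+$ and tighten them by feasibility tests. Once we know that $\nxt_t(a)$ is the same for all $t\in(t^-,t^+)$, we record it as a \emph{link}. Stage $j$ of the algorithm deals with subpaths of about $2^j$ vertices. It makes $O((j+1)^2)$ tests, and the links from earlier stages reduce the amortized cost of each to $O(n/2^{j/4})$. The sum over $j$ is $O(n)$.

\subsection{Chains of subpaths}
The values to be tested are values of $\OPT$, and we must also compute these in $O(n)$ total time. For $1\le m\le N$, an \emph{$(m,N)$-chain} is a sequence of at most $m$ pairs $(a_q,b_q)$ with $1\le a_q\le b_q\le n$, such that $a_q$ and $b_q$ are nondecreasing in $q$ and all lie in a window of at most $N$ consecutive indices. We will evaluate $\OPT$ on an $(m,N)$-chain in $O(m^{1/3}N^{2/3})$ time. Hence chains of $1,2,4,\dots,N$ pairs in a common window cost only $O(N)$ together. This is the access pattern of a search that repeatedly quarters a square submatrix of $\OPT$. We will apply such a search only to submatrices whose sides add up to $O(n)$.

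\section{Data structures}\label{sec:data}
We describe the structure for L-costs. The one for R-costs is the same structure on the reversed path.

\subsection{Implicit envelopes}
A \emph{block} is an interval $[s2^d+1,(s+1)2^d]\subseteq[1,n]$ with integers $s,d\ge0$. The blocks are the nodes of a complete binary tree. For a block $B=[i,j]$ we define the \emph{capacity envelope} and the \emph{weight envelope}
\begin{align*}
H_B(\rho)&=\max_{h\in B}\{W_h\rho-x_h\} &&(0\le\rho\le r(1,n)),\\
E_B(z)&=\max_{h\in B}\{(W_h-z)\,r(h,j)-x_h\} &&(0\le z\le W_{i-1}).
\end{align*}
They play the role of the capacity and weight tables of~\cite{bhattacharya2017}. Let $p\ge j$ and $\rho=r(j,p)$. Since $r(h,p)=\max\{r(h,j),\rho\}$ and $W_h-z\ge0$, we have
\begin{equation}\label{eq:split}
\max_{h\in B}\{(W_h-z)\,r(h,p)-x_h\}=\max\{E_B(z),\ H_B(\rho)-\rho z\}.
\end{equation}

Writing out all the envelopes may take $\Theta(n\log n)$ space, so we let them share their pieces. A \emph{search tree} for a continuous function $F$ on a closed real interval $D$ is either a leaf holding a linear function that equals $F$ on $D$, or a node holding a threshold $y$ and pointers to search trees for $F$ on $D\cap(-\infty,y]$ and on $D\cap[y,\infty)$. It is also a search tree for $F$ on any closed subinterval of $D$. If it has depth $d$, it evaluates $F$ in $O(d+1)$ time.

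\begin{lemma}\label{lem:merge}
Let $F$ and $G$ be continuous on a compact interval $D$ and have search trees of depth at most $d$. Suppose that $\{y\in D\mid F(y)>G(y)\}$ is an initial segment of $D$. Then a search tree for $\max\{F,G\}$ of depth at most $d+1$ can be built in $O((d+1)^2)$ time, without altering the given trees.
\end{lemma}
\begin{proof}
Compare $F$ and $G$ at both ends of $D$. If the segment is empty or all of $D$, return the tree of $G$ or of $F$, respectively. Otherwise maintain $y_0<y_1$ with $F(y_0)>G(y_0)$ and $F(y_1)\le G(y_1)$, starting from the ends of $D$.

Descend the tree of $F$. If the current threshold $y$ satisfies $y_0<y<y_1$, evaluate both functions at $y$ and replace $y_0$ or $y_1$ by $y$. In any case the interval from $y_0$ to $y_1$ now lies on one side of $y$, and we move to that child. Then descend the tree of $G$ in the same way. After $O(d+1)$ evaluations, both functions are known linear functions between $y_0$ and $y_1$, and we solve for the point $y^*$ where they meet. By the hypothesis, $F>G$ on $D$ exactly to the left of $y^*$. Return a new node with threshold $y^*$ that points to the tree of $F$ on the left and to the tree of $G$ on the right.
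\end{proof}

\subsection{Envelope construction}
\begin{lemma}\label{lem:block}
After $O(n)$ preprocessing, $\max_{h\in B}\theta_L(h;a,p)$ can be computed in $O(\log(2|B|))$ time for any $a$, $p$ and any block $B\subseteq[a,p-1]$.
\end{lemma}
\begin{proof}
For each block of size $2^d$ we build, bottom up, search trees of depth at most $2d$ for both envelopes. For $d=0$ the envelopes are linear. Otherwise let $B=[i,j]$ have halves $B_1=[i,\mu]$ and $B_2=[\mu+1,j]$.

We have $H_B=\max\{H_{B_1},H_{B_2}\}$. All slopes of $H_{B_1}$ are at most $W_\mu$ and all slopes of $H_{B_2}$ are at least $W_\mu$. So $H_{B_1}-H_{B_2}$ is nonincreasing, and Lemma~\ref{lem:merge} applies.

For $E_B$, let $\sigma=r(\mu,j)$ and $\lambda(z)=H_{B_1}(\sigma)-\sigma z$. This linear function is found in $O(d)$ time. By~\eqref{eq:split}, for $0\le z\le W_{i-1}$,
\[
G(z):=\max_{h\in B_1}\{(W_h-z)\,r(h,j)-x_h\}=\max\{E_{B_1}(z),\lambda(z)\},
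\qquad E_B(z)=\max\{G(z),E_{B_2}(z)\}.
\]
All slopes of $G$ are at most $-\sigma$ and all slopes of $E_{B_2}$ are at least $-\sigma$. Hence $G-\lambda$ and $G-E_{B_2}$ are nonincreasing. So $\{E_{B_1}>\lambda\}=\{G>\lambda\}$ and $\{G>E_{B_2}\}$ are initial segments, and two applications of Lemma~\ref{lem:merge} give $G$ and then $E_B$.

The total time is $\sum_{d\ge0}(n/2^d)\,O((d+1)^2)=O(n)$. To answer a query, evaluate~\eqref{eq:split} at $z=W_{a-1}$ and add $x_p$.
\end{proof}

\section{Two subroutines}\label{sec:tasks}
From now on we assume that the preprocessing of Lemma~\ref{lem:block} has been done in both directions.

\subsection{Computing the 1-sinks of a chain}\label{sec:chain}
The following Monge-type inequality says that moving either end of a subpath to the right favors the vertices further to the right, whatever the capacities are.

\begin{lemma}\label{lem:monge}
If $a\le a'\le h<h'<p\le p'$, then
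\[
\theta_L(h';a,p)-\theta_L(h;a,p)\ \le\ \theta_L(h';a',p')-\theta_L(h;a',p').
\]
\end{lemma}
\begin{proof}
Put $z=W_{a-1}$, $\rho=r(h',p)$ and $\sigma=r(h,h')$. Since $r(h,p)=\rho+\max\{\sigma-\rho,0\}$, the left side equals
\[
x_h-x_{h'}+(W_{h'}-W_h)\,\rho-(W_h-z)\max\{\sigma-\rho,0\}.
\]
For $z\le W_h$ this is nondecreasing in both $z$ and $\rho$. The right side is the same expression at $z'=W_{a'-1}$ and $\rho'=r(h',p')$, and we have $z\le z'\le W_h$ and $\rho\le\rho'$.
\end{proof}

\begin{lemma}\label{lem:Lchain}
The values of $\Theta_L$, or of $\Theta_R$, on an $(m,N)$-chain can be computed in $O(\sqrt{mN})$ time.
\end{lemma}
\begin{proof}
By symmetry we consider only $\Theta_L$. Let the pairs be $(a_q,p_q)$, and let $g$ be the power of two with $N/m\le g<2N/m$. Let $B_1,B_2,\dots$ be the blocks of size $g$ inside the window, from left to right. There are at most $m$ of them. Each interval $[a_q,p_q-1]$ is the union of a possibly empty run $B_{\alpha_q},\dots,B_{\beta_q}$, consisting of all the $B_i$ that it contains, and $O(\log(2g))$ smaller blocks. By Lemma~\ref{lem:block}, the smaller blocks take $O(m\log^2(2g))$ time in total.

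Now keep only those $q$ whose run is nonempty. Both $\alpha_q$ and $\beta_q$ are nondecreasing. Define
\[
M[q,i]=\begin{cases}
-1/i & \text{if } i<\alpha_q,\\
\max_{h\in B_i}\theta_L(h;a_q,p_q) & \text{if } \alpha_q\le i\le\beta_q,\\
-2 & \text{if } i>\beta_q.
\end{cases}
\]
L-costs are positive, so the row maxima of $M$ are the maxima over the runs. We claim that $M$ is totally monotone. Let $q<q'$, $i<i'$ and $M[q,i]<M[q,i']$. Then $M[q,i']\ne-2$, so $i'\le\beta_q\le\beta_{q'}$. If $i<\alpha_{q'}$, then $M[q',i]=-1/i<-1/i'\le M[q',i']$. Otherwise both $B_i$ and $B_{i'}$ belong to both runs. Let $h\in B_i$ attain $M[q',i]$ and let $h'\in B_{i'}$ attain $M[q,i']$. By Lemma~\ref{lem:monge},
\begin{align*}
M[q',i']-M[q',i]&\ge\theta_L(h';a_{q'},p_{q'})-\theta_L(h;a_{q'},p_{q'})\\
&\ge\theta_L(h';a_q,p_q)-\theta_L(h;a_q,p_q)\ \ge\ M[q,i']-M[q,i]>0 .
\end{align*}
This proves the claim. SMAWK evaluates $O(m)$ entries, each in $O(\log(2g))$ time. The total time is $O(m\log^2(2g))=O(m\sqrt g)=O(\sqrt{mN})$.
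\end{proof}

\begin{lemma}\label{lem:chain}
The values of $\OPT$ on an $(m,N)$-chain, together with optimal sinks, can be computed in $O(m^{1/3}N^{2/3})$ time. In particular, a single subpath with $\ell$ vertices takes $O(\ell^{2/3})$ time.
\end{lemma}
\begin{proof}
Discard the trivial pairs with $a_q=b_q$ and renumber the rest. It suffices to find all $\pi_q=\pi(a_q,b_q)$. Indeed, $\pi_q$ is nondecreasing in $q$, so $(a_q,\pi_q+1)$ and $(\pi_q,b_q)$ form chains, and Lemmas~\ref{lem:Lchain} and~\ref{lem:opt}(a) finish the computation.

First find $\pi_q$ for all even $q$ recursively. For odd $q$ we then know that $\pi_q$ lies in
\[
D_q=[\max\{a_q,\pi_{q-1}\},\ \min\{b_q-1,\pi_{q+1}\}],
\]
where undefined terms are omitted. Since $\max D_q\le\min D_{q+2}$, we have $\sum_q|D_q|\le N+m\le2N$. Run binary searches in all the $D_q$ side by side. In one iteration, each unfinished search picks some $p_q\in D_q$ and compares $\Theta_L(a_q,p_q)$ with $\Theta_R(p_q,b_q)$. The $p_q$ are nondecreasing, so an iteration needs two applications of Lemma~\ref{lem:Lchain}.

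A search that takes part in iteration $i\ge1$ has $|D_q|>2^{i-1}$, so at most $\min\{m,4N/2^i\}$ searches do. All the iterations together cost
\[
\sum_{i\ge1}O\Bigl(\sqrt{N\min\{m,4N/2^i\}}\Bigr)=O\bigl(\sqrt{mN}\,\log(2N/m)\bigr)=O(m^{1/3}N^{2/3}).
\]
The recursion halves $m$, so these costs decrease geometrically.
\end{proof}

\subsection{Feasibility test with links}\label{sec:feasibility}
Some indices $a\le n$ carry a link, $\link(a)>a$. Links may be added between tests, but they are never changed. We will test $t$ only when all links are \emph{valid} for $t$, that is, $\link(a)=\nxt_t(a)$ for every linked $a$.

At an unlinked index $a$ we compute $\nxt_t(a)$ by \emph{doubling search}. We evaluate $\OPT(a,\min\{a+2^i,n+1\})$ for $i=0,1,\dots$ until it exceeds $t$, and finish by binary search. If $\ell=\nxt_t(a)-a$, this makes $O(\log(2\ell))$ evaluations on subpaths of $O(\ell)$ vertices. By Lemma~\ref{lem:chain} it takes $O(\ell^{2/3}\log(2\ell))=O(\ell^{3/4})$ time.

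To follow many links at once, we partition $[1,n+1]$ into \emph{groups}, which are initially singletons and are kept from one test to the next. The largest element of a group is its \emph{top}. Every member $a$ reaches the top by following some number $\hops(a)\ge0$ of links. A group is stored as a union-find tree with union by size, whose root records the top and the size. Every node has an integer label, and $\hops(a)$ is the sum of the labels from $a$ to the root, inclusive. So the group $S$ of $a$, and $\hops(a)$, are found in $O(\log(2|S|))$ time.

Suppose that the top of a group $S'$ has a link to $a\in S$, and that both roots and $\hops(a)$ are known. Then we can \emph{merge} $S'$ into $S$ in constant time. Add $1+\hops(a)$ to the root label of $S'$. Then hang the root of the smaller tree below the other root, and subtract the label of the latter from the label of the former. The new top is the top of $S$.

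\begin{algorithm}{\tt Test}$(t)$
\begin{enumerate}
\item Set $a=1$ and $\mathit{count}=0$.
\item Find the group $S$ of $a$ and add $\hops(a)$ to $\mathit{count}$. If $a$ was reached by a link in Step~3, merge the previous group into $S$. Set $a$ to the top of $S$.
\item If $a=n+1$, stop, and report that $t$ is feasible if and only if $\mathit{count}\le k$. Otherwise add $1$ to $\mathit{count}$. Replace $a$ by $\link(a)$ if $a$ is linked, and by $\nxt_t(a)$, found by doubling search, if it is not. Go to Step~2.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:test}
Consider calls {\tt Test}$(t_1)$, {\tt Test}$(t_2),\dots$ such that all links present at call $i$ are valid for $t_i$. Let $u_i$ be the number of parts of the greedy partition for $t_i$ that start at an index unlinked at that time. Then all answers are correct, and the total time is
\[
O\Bigl(n+\sum_i (u_i+1)^{1/4}n^{3/4}\Bigr).
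\]
\end{lemma}
\begin{proof}
Since the links are valid, the final $\mathit{count}$ is the number of parts of the greedy partition, and the answer is correct.

By concavity, if $u$ nonnegative numbers have sum at most $n+1$, then their $3/4$-th powers have sum at most $u^{1/4}(n+1)^{3/4}$. Call $i$ makes $u_i$ doubling searches on disjoint parts, so these cost $O(u_i^{1/4}n^{3/4})$.

For the remaining work we use the potential $\Phi=\sum_S|S|^{3/4}$, summed over all groups. It starts at $n+1$ and stays positive. Let $S_1,\dots,S_s$ be the groups found in Step~2 during call $i$. Each time Step~2 begins, $a$ exceeds the tops of all groups found earlier in the call. So the $S_h$ are distinct groups that existed when the call began. The work is $O(\sum_h\log(2|S_h|))=O(\sum_h|S_h|^{3/4})$. The call merges them into $u_i+1$ groups $T_0,\dots,T_{u_i}$, because only a doubling search separates two consecutive ones. Therefore
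\[
\sum_h|S_h|^{3/4}=\Phi_{\rm before}-\Phi_{\rm after}+\sum_h|T_h|^{3/4}
\le\Phi_{\rm before}-\Phi_{\rm after}+(u_i+1)^{1/4}(n+1)^{3/4}.
\]
Summing over the calls proves the lemma.
\end{proof}

\section{Optimization}\label{sec:optimization}
\subsection{Cells of the sorted matrix}
A \emph{cell} of \emph{side} $g$ is a product $C=I\times J$ of two blocks of size $g$ with $\max I\le\min J$. A \emph{unit cell} is a single pair $(a,b)$ with $a\le b$. The two \emph{corner values} of $C$ are
\[
\low(C)=\OPT(\max I,\min J),\qquad \high(C)=\OPT(\min I,\max J+1).
\]
By Lemma~\ref{lem:opt}(b),
\begin{equation}\label{eq:corner}
\low(C)\le\OPT(a,b)\le\OPT(a,b+1)\le\high(C)\qquad\text{for all }(a,b)\in C .
\end{equation}
We call $C$ \emph{crossing} if $\low(C)<t^*\le\high(C)$. A cell that contains a crossing cell is itself crossing.

The \emph{base cells of level $j\ge1$} are the cells of side $2^j$ with $\min J-\min I\in\{2\cdot2^j,\,3\cdot2^j\}$. The base cells of level $0$ are the unit cells $(a,b)$ with $b-a\le3$. There are at most $4n/2^j$ base cells of level $j$. Base cells of different levels may overlap.

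\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item[(a)] Every pair $(a,b)$ with $0\le b-a\le3\cdot2^j$ lies in a base cell of level at most $j$.
\item[(b)] The sides of all crossing base cells, over all levels, add up to $O(n)$.
\item[(c)] A base cell of level $j$ contains fewer than $2\cdot2^j/g$ crossing cells $I\times J$ of side $g$. They have distinct values of $\min I+\min J$, and in the order of these values both $\min I$ and $\min J$ are nondecreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Delta_i=\lceil b/2^i\rceil-\lceil a/2^i\rceil$. Then $\Delta_j\le3$. Take the least $i$ with $\Delta_i\le3$. If $i>0$, then $\Delta_{i-1}\ge4$, and so $\Delta_i\ge2$. In either case $(a,b)$ lies in a base cell of level $i$.

(b) If $t^*=0$, no cell is crossing, so let $t^*>0$. Call an interval \emph{light} if its value of $\OPT$ is less than $t^*$. Singletons are light, and so are subintervals of light intervals. Cut $[1,n]$ from left to right into light \emph{pieces}, each as long as possible. A piece extended by the next index is not light, so a light interval meets at most two pieces.

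Level $0$ contributes at most $4n$. Let $I\times J$ be a crossing base cell of level $j\ge1$. The interval $[\max I,\min J]$ is light and has more than $2^j$ elements, so it meets a piece $Q$ with $|Q|\ge2^{j-1}$. Charge the side $2^j$ to $Q$. The interval $U=[\min I,\max J+1]$ meets $Q$ and is not light. Hence it is not contained in $Q$, and it contains one of the two ends of $Q$. Since $|U|\le4\cdot2^j+1$, a given index lies in $U$ for at most ten base cells of level $j$: there are at most five choices of $I$, and then two of $J$. So the total charge to $Q$ is at most $20\sum_{2^j\le2|Q|}2^j\le80|Q|$, and the sum over all pieces is at most $80n$.

(c) Let $I\times J$ and $I'\times J'$ be cells of side $g$, with $I'$ strictly left of $I$ and $J'$ strictly right of $J$. Then $[\max I',\min J']\supseteq[\min I,\max J+1]$, so $\low(I'\times J')\ge\high(I\times J)$, and the two cells cannot both be crossing. Thus the crossing cells of side $g$ are totally ordered coordinatewise, and their sums $\min I+\min J$ are distinct. Inside the base cell there are $2\cdot2^j/g-1$ possible sums.
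\end{proof}

\subsection{The search}
A value is \emph{active} if it lies strictly between the current bounds $t^-$ and $t^+$. The algorithm keeps a list of cells with their corner values, which we count with multiplicity. New cells take the position of the cell they replace, so the descendants of a base cell stay consecutive.

\begin{algorithm}{\tt Find-ksink}

\noindent Start with $t^-=-1$, $t^+=\infty$, an empty list and no links. For $j=0,1,\dots,\log_2n$, carry out the following \emph{stage}. Then return $t^+$.
\begin{enumerate}
\item Append the base cells of level $j$ to the list and compute their corner values.
\item For $g=2^j,2^{j-1},\dots,1$, carry out the following \emph{round}.
\begin{enumerate}
\item While more than $n/16^j$ corner values on the list are active, let $t$ be a median element of the active ones and call {\tt Test}$(t)$. Set $t^+=t$ if $t$ is feasible, and $t^-=t$ otherwise.
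\item Treat each cell $C$ now on the list once, as follows.
\begin{enumerate}
\item[(i)] If $C$ has an active corner value, replace it by all its unit cells. (A unit cell simply stays.)
\item[(ii)] If $\high(C)\le t^-$ or $\low(C)\ge t^+$, delete $C$.
\item[(iii)] In the remaining case, $\low(C)\le t^-$ and $\high(C)\ge t^+$. If $C$ is a unit cell $(a,b)$, set $\link(a)=b+1$ and delete $C$. Otherwise replace $C$ by its four quadrants.
\end{enumerate}
\item Compute the corner values of the new cells.
\end{enumerate}
\end{enumerate}
\end{algorithm}

At the start of round $g$ every listed cell has side $g$ or $1$. Case~(i) applies to at most $n/16^j$ cells in each round. In particular,
\begin{equation}\label{eq:left}
\text{at the end of stage $j$, the list consists of at most $n/16^j$ unit cells.}
\end{equation}

\begin{lemma}\label{lem:correct}
{\tt Find-ksink} returns $t^*$. Whenever it calls {\tt Test}$(t)$ in stage $j$, all links are valid for $t$, and only $O(n/2^j)$ parts of the greedy partition for $t$ start at an unlinked index.
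\end{lemma}
\begin{proof}
Only active values are tested, so the interval $(t^-,t^+)$ only shrinks. When $\link(a)=b+1$ is set, we have $\OPT(a,b)\le t^-$ and $\OPT(a,b+1)\ge t^+$. So the link is valid for every value that is active then or later, and setting it again cannot change it. Hence all tests are correct, and $t^-<t^*\le t^+$ holds throughout.

By~\eqref{eq:corner}, every pair $(a,b)$ in a base cell appended so far satisfies at least one of the following at all times:
\begin{itemize}
\item[(A)] it lies in a cell on the list;
\item[(B)] $\OPT(a,b+1)\le t^-$ or $\OPT(a,b)\ge t^+$;
\item[(C)] $a$ is linked and $\OPT(a,b)\le t^-$.
\end{itemize}
After the last stage, this covers all pairs $a\le b$ by Lemma~\ref{lem:cells}(a), and the list is empty by~\eqref{eq:left}. In cases (B) and (C) the value $\OPT(a,b)$ is not active. Since $t^*$ is one of these values and $t^-<t^*\le t^+$, we get $t^*=t^+$.

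The last claim is trivial for $j=0$, so let $t$ be tested in stage $j\ge1$. At most $n/2^j$ parts of its greedy partition have more than $2^j$ vertices. Let $[a,b]$ be any other part with $a$ unlinked. Since $b-a\le3\cdot2^{j-1}$, the pair $(a,b)$ lies in a base cell of level at most $j-1$. Consider the end of stage $j-1$. At that time $t$ was active, and $\OPT(a,b)\le t<\OPT(a,b+1)$, so (B) failed. So did (C), because $a$ was unlinked. Hence (A) held, and by~\eqref{eq:left} there are at most $n/16^{j-1}=O(n/2^j)$ such parts.
\end{proof}

\begin{lemma}\label{lem:time}
{\tt Find-ksink} can be implemented in $O(n)$ time.
\end{lemma}
\begin{proof}
We bound the number of cells of each kind and the cost of their corner values, and then the cost of the tests. Every finite corner value computed in stage $j$ belongs to a subpath of at most $4\cdot2^j+1$ vertices. By Lemma~\ref{lem:chain}, it can be computed on its own in $O(2^{2j/3})$ time.

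\emph{Base cells.} Stage $j$ has $O(n/2^j)$ of them, and we evaluate them one at a time. The total cost is $\sum_jO(n/2^{j/3})=O(n)$.

\emph{Unit cells from case (i).} A round of stage $j$ creates or keeps at most $4^j\cdot n/16^j=n/4^j$ of them, and we evaluate these one at a time too. The total cost is $\sum_j(j+1)\,O(2^{2j/3}n/4^j)=O(n)$.

\emph{Quadrants from case (iii).} A cell that is quartered is crossing, because $t^-<t^*\le t^+$. So is the base cell from which it descends. Fix a crossing base cell of level $j$ and a round $g\ge2$ of stage $j$. By Lemma~\ref{lem:cells}(c), fewer than $2\cdot2^j/g$ of its descendants are quartered in this round, and a bucket sort puts them in coordinatewise order in $O(2^j/g)$ time. Now fix one of the four quadrants and one of its two corners. For a quartered cell $I\times J$, the pair to be evaluated is $(\min I,\min J)$ plus an offset that does not depend on the cell. So the required pairs form eight $(2\cdot2^j/g,\ 4\cdot2^j+1)$-chains, once we omit the pairs that end at $n+1$, whose value is $\infty$. By Lemma~\ref{lem:chain} they take $O(2^j/g^{1/3})$ time. The sum over $g=2,4,\dots,2^j$ is $O(2^j)$. By Lemma~\ref{lem:cells}(b), the sum over all crossing base cells is $O(n)$.

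\emph{List handling and medians.} Each cell on the list at the start of a round is a base cell just appended, or was created or kept in the preceding round. By the counts above, the lengths of the list add up to $O(n)$ over all rounds. In Step~2(a), every test at least halves the number of active corner values, so all the median computations of a round take time linear in the length of the list. This work, and that of Step~2(b), is therefore $O(n)$ in total.

\emph{Tests.} A round of stage $j$ starts with $O(n)$ active corner values and halves their number until at most $n/16^j$ remain. So it makes $O(j+1)$ tests, and the stage makes $O((j+1)^2)$. By Lemmas~\ref{lem:test} and~\ref{lem:correct}, all tests together take
\[
O\Bigl(n+\sum_{j\ge0}(j+1)^2\,(n/2^j)^{1/4}\,n^{3/4}\Bigr)=O(n)
\]
time.
\end{proof}

Once $t^*$ is known, we compute its greedy partition by doubling searches alone, ignoring the links. A part with $\ell$ vertices costs $O(\ell^{3/4})$, so this takes $O(n)$ time. The parts form an $(n,n)$-chain, and Lemma~\ref{lem:chain} gives their sinks in $O(n)$ time. Together with Lemmas~\ref{lem:block}, \ref{lem:correct} and~\ref{lem:time}, this proves our main result.

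\begin{theorem}\label{thm:main}
For every $k\ge1$, an optimal $k$-sink of a dynamic path network with $n$ vertices and general edge capacities can be computed deterministically in $O(n)$ time and space. The hidden constant is independent of $k$.
\end{theorem}

\subsection{Optimality and variants}
\begin{proposition}\label{prop:lower}
For every $k$ with $1\le k<n$, any deterministic algorithm that computes $t^*$ reads at least $n/2$ edge lengths in the worst case, even if all weights and capacities are $1$.
\end{proposition}
\begin{proof}
Let $\tau=1$, and let every edge be either short, of length $1$, or long, of length $5n$. If fewer than $k$ edges are long, cutting at all of them shows that $t^*\le2n$. If at least $k$ are long, some part contains a long edge, and $t^*\ge5n/2$. So on an input with exactly $k$ long edges the algorithm must read all of them. On an input with exactly $k-1$ long edges it must read all $n-k$ short ones. Finally, $\max\{k,n-k\}\ge n/2$.
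\end{proof}

In the \emph{discrete model} of~\cite{arumugam2016}, all transit times $\tau l_i$ are integers, and each term (weight)$/$(capacity) in the L- and R-costs is replaced by its ceiling minus $1$. We continue to assume positive weights.

\begin{corollary}\label{cor:variants}
The $O(n)$ bound also holds if the sinks must lie on vertices. It holds in the discrete model too, with or without this restriction, if a ceiling takes unit time.
\end{corollary}
\begin{proof}
The search uses only $\OPT(a,a)=0$, Lemma~\ref{lem:opt}(b) and Lemma~\ref{lem:chain}. For sinks on vertices, the proof of Lemma~\ref{lem:opt} gives monotonicity and $\OPT(a,b)=\min\{A_L,A_R\}$. In the discrete model the $x_i$ are integers, so each value $\Theta$ of $\Theta_L$ or $\Theta_R$ is replaced by $\varphi(\Theta)=\max\{\lceil\Theta\rceil-1,0\}$. The map $\varphi$ is nondecreasing, and~\eqref{eq:step} still holds term by term. So the proof of Lemma~\ref{lem:opt} goes through with the same index $p$, and with $\varphi(A_L),\varphi(A_R)$ in place of $A_L,A_R$. In every case $\OPT(a,b)$ is obtained in constant time from the quantities $p,A_L,A_R$ computed in Lemma~\ref{lem:chain}.
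\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}
The $k$-sink problem on a dynamic path network has time complexity $\Theta(n)$ for every $k<n$, for both general and uniform edge capacities. This removes all logarithmic factors, and all dependence on $k$, from the bounds of~\cite{arumugam2016,bhattacharya2017,higashikawa2015}. The search uses the dynamic flow only through the monotonicity of $\OPT$ and its evaluation on chains, so it applies to any min-max partitioning problem whose interval costs vanish on singletons and have these two properties. It does not directly cover cycles, or flows in which the evacuees of a vertex may split~\cite{benkoczi2021}, and we leave open whether linear time is possible there.

\end{document}
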